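# Exponentially small stochastic-layer width at the integrability-to-chaos transition in the bouncer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width of the stochastic layers of the conservative bouncer model is determined analytically near the integrable limit $\epsilon=0$. Borin, Marti and Leonel measured this width by angular binning and reported a power law $\epsilon^{\alpha}$ with $\alpha\simeq1/2$. It is proved here that the mean width of the layer around $(\pi,\pi)$ is instead $(\pi^2\omega_0/2\kappa)\,\epsilon^{-3/2}e^{-\pi^2/(2\sqrt\epsilon)}$, where $\omega_0$ is Lazutkin's constant and $0.9716-o(1)\le\kappa\le63/64+o(1)$. The exponential and the power are exact, and the prefactor is fixed to within $1.4\%$. The layer around $(\pi,0)$ obeys the same law with one quarter of the prefactor, and the angular profile of both layers is obtained. For $\epsilon\le1/8$, every orbit that is reflected at $V=0$ converges to $(\pi,0)$. With $N$ bins, the two widths are shown to be asymptotic to $8\sqrt\epsilon/N$ and $4\sqrt\epsilon/N$, so the exponent $1/2$ is produced by the binning.

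## I. Introduction

A weak perturbation of an integrable area-preserving map typically splits the separatrices of its resonances. A thin stochastic layer appears in their place, confined by surviving invariant curves [2,3]. The bouncer model, a particle falling under gravity onto a vibrating wall, is one of the simplest mechanical systems in which this happens [2,4].

The width of such layers has recently been proposed as an order parameter for the loss of integrability [1,5]. For the bouncer model, Borin, Marti and Leonel [1] recorded the extreme velocities of an orbit in $10^4$ angular bins. They found a mean width proportional to $\epsilon^{0.496}$ around both $(\pi,0)$ and $(\pi,\pi)$, and inferred a continuous phase transition with a diverging susceptibility.

Analytical work points to a much thinner layer. Chirikov [3] estimated the width by approximating the separatrix map locally by a standard map and placing the border at its critical parameter, which Greene [6] computed numerically. Refinements are given in [7,8], and a rigorous lower bound for the model separatrix map in [9]. Exponentially small upper bounds for the splitting are due to Neishtadt [10] and to Fontich and Simó [11]. For the standard map, Lazutkin [12] found the asymptotics of the splitting and Gelfreich [13] proved it. The width of the instability zone of that map was estimated by Lazutkin [14], and bounded below through the lobe area by Carletti and Laskar [15]. The closest earlier work is that of Treschev [16,17], who estimated the ratio of layer width to lobe width for near-integrable maps and related its limiting value to Greene's constant.

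The aim of this work is to prove the asymptotic law obeyed by the order parameters of [1]. The reduction to a local standard map is the idea of Chirikov and Treschev, and together with Lazutkin's formula it predicts the form of the law. The contribution here is a proof for the actual map, in which the splitting and the saddle exponent vanish together. The proof gives upper and lower bounds within $1.4\%$ of each other for the region that orbits really reach, and it does not assume Greene's criterion. To the author's knowledge such bounds were not available, even for the standard map. The behavior at the wall, where the map is not invertible, and the effect of finite bins are also determined.

Section II defines the model and the layers, and lists the published results that are used. Section III locates the boundary curves, treats the layers around $(\pi,0)$ and $(\pi,\pi)$, and compares the true and binned widths. Section IV gives the conclusions.

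## II. Bouncer Model

In the static-wall approximation, the phase $\phi$ and the velocity $V\ge0$ evolve by

$$\phi'=\phi+2V \pmod{2\pi},\qquad V'=|V-2\epsilon\sin\phi'|. \tag{1}$$

A step is called a *reflection* if the argument of the modulus is negative. For $j=0,1$, put

$$K=4\epsilon=4\sinh^2(h/2),\qquad q=e^{-\pi^2/h},\qquad x=\phi-\pi,\qquad y=2(V-j\pi)/h .$$

Then $h\sim2\sqrt\epsilon$ and $q\sim e^{-\pi^2/(2\sqrt\epsilon)}$ as $\epsilon\to0$. In the absence of reflections, Eq. (1) becomes the exact symplectic map

$$T(x,y)=\big(x+hy,\; y+(K/h)\sin(x+hy)\big). \tag{2}$$

This map is odd. It differs by $O(h^2)$ from the time-$h$ map of the pendulum $H=y^2/2+\cos x-1$. Its trace at the origin is $2+K$, so the points $(\pi,j\pi)$, described as elliptic in [1], are saddles with multipliers $e^{\pm h}$.

In [1] each layer is sampled by an orbit launched next to the fixed point. Accordingly, let $\Lambda_j(\delta)$ be the closure of the union of all forward orbits of (1) that start within distance $\delta$ of $(\pi,j\pi)$. The *stochastic layer* is $\Lambda_j=\bigcap_{\delta>0}\Lambda_j(\delta)$.

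The local width $\Delta\gamma(\phi)$ is the difference between the largest and smallest $V$ on $\Lambda_0$ at the angle $\phi$. The local width $S(\phi)$ is the sum of the same differences for $\Lambda_1\cap\{V\ge\pi\}$ and $\Lambda_1\cap\{V\le\pi\}$. Their averages over $\phi$ are $\langle\Delta\gamma\rangle$ and $\langle S\rangle$. When the extremes are taken over each of $N$ equal closed bins of $[0,2\pi]$, the averages are written $\langle\Delta\gamma\rangle_N$ and $\langle S\rangle_N$. As in [1], islands embedded in a layer count towards its width.

Four published results are used. Below, $\Sigma_k$ denotes the standard map $I'=I+k\sin\theta$, $\theta'=\theta+I'$, and a *circle* is a simple closed curve that winds around the cylinder.

**(R1) Splitting** [13]. Let $x^u(t)$ be the solution of $x(t+h)-2x(t)+x(t-h)=K\sin x(t)$ that is analytic in $e^t$, vanishes at $t=-\infty$, and first reaches $\pi$ at $t=0$. Let $x^s(t)=2\pi-x^u(-t)$, and set $y(t)=[x(t+h)-x(t)]/h$ in both cases. These curves are the unstable and stable manifolds of the saddle. They meet at $t=0$, where

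$$w:=|\dot x^u\dot y^s-\dot x^s\dot y^u|=4\pi\omega_0h^{-3}q\,[1+O(h^2)]. \tag{3}$$

The constant $\omega_0>0$ has the numerical value $1118.8277\ldots$. The homoclinic invariant of [13] equals $hw$, because $y$ is rescaled here.

**(R2) Existence of circles** [18]. Call an analytic invariant circle of $\Sigma_k$ a *KAM circle* if the motion on it is analytically conjugate to a Diophantine rotation. Every real-analytic exact symplectic map that is close enough to $\Sigma_k$ on a complex neighborhood of a KAM circle has an invariant circle close to it. This is Theorem 2.5 of [18]. Its torsion hypothesis holds automatically: if $\theta=v(\psi)$ conjugates the motion to $\psi\mapsto\psi+\sigma$, the torsion is $1/[v'(\psi)v'(\psi+\sigma)]>0$. The same paper proves that $\Sigma_{0.9716}$ has a KAM circle.

**(R3) Absence of circles** [19]. The map $\Sigma_k$ has no invariant circle for $k\ge63/64$.

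**(R4) Birkhoff's theorem** [20]. Consider a $C^1$ area-preserving diffeomorphism of the cylinder that is isotopic to the identity and has uniform twist. Suppose an invariant open annulus equals the interior of its closure, contains a neighborhood of one end, and misses a neighborhood of the other. Then its boundary is a Lipschitz graph.

Let $k_-$ be the supremum of the $k$ for which $\Sigma_k$ has a KAM circle. Let $k_+$ be the supremum of those for which it has any invariant circle. By (R2) and (R3),

$$0.9716\le k_-\le k_+\le 63/64 . \tag{4}$$

## III. Results

Throughout, $o(1)$ refers to $\epsilon\to0$, and the constants in $O(\cdot)$ do not depend on $\epsilon$. The letter $\kappa$ denotes a quantity, possibly different at each occurrence, with $k_--o(1)\le\kappa\le k_++o(1)$. Set

$$\Omega=\pi\omega_0\,\epsilon^{-1}e^{-\pi^2/(2\sqrt\epsilon)},\qquad \rho=\epsilon^{-1}e^{-\pi^2/(4\sqrt\epsilon)},$$

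so that $hw\sim\Omega$.

**Theorem 1.** *Uniformly for $\rho\le|\phi-\pi|\le\pi$,*

$$\Delta\gamma(\phi)=\frac{\Omega}{4\kappa|\cos(\phi/2)|},\qquad S(\phi)=\frac{\Omega}{\kappa|\cos(\phi/2)|}. \tag{5}$$

*The mean widths are*

$$\langle\Delta\gamma\rangle=\frac{\pi^2\omega_0}{8\kappa}\,\epsilon^{-3/2}e^{-\pi^2/(2\sqrt\epsilon)},\qquad \langle S\rangle=\frac{\pi^2\omega_0}{2\kappa}\,\epsilon^{-3/2}e^{-\pi^2/(2\sqrt\epsilon)}. \tag{6}$$

Sections III A and III B concern the smooth map $T$. The two halves of the theorem are proved in Secs. III C and III D.

### A. Return map near the separatrices

The first step is Moser's normal form [21], uniformly in $h$. This uniformity, and the Fourier argument of Lemma 2, go back to [11,12]. Proofs are included in the form needed here.

**Lemma 1.** *For small $h\ge0$ there is an odd real-analytic chart $\Phi=(X,Y)$, holomorphic on a fixed complex neighborhood of the origin and continuous in $h$, such that*

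$$T\Phi(\xi,\eta)=\Phi(e^{h\nu}\xi,e^{-h\nu}\eta),\qquad \Phi^*(dx\wedge dy)=-J\,d\xi\wedge d\eta .$$

*Here $\nu$ and $J$ are holomorphic functions of $s=\xi\eta$, continuous in $h$, with $\nu(0)=1$. The function $X$ is symmetric in $\xi,\eta$. At $h=0$ the chart has linear part $(\xi+\eta,\xi-\eta)$ and carries the flow $(e^{\nu t}\xi,e^{-\nu t}\eta)$ to the pendulum flow.*

*Proof.* Work in the Banach algebra of series $\sum c_{ab}\xi^a\eta^b$ with norm $\sum|c_{ab}|r^{a+b}$. Every odd symmetric series can be written $f=\sum f_n(s)(\xi^n+\eta^n)$, the sum running over odd $n\ge1$. Look for $X=\xi+\eta+u$ of this form with $u_1=0$, and for a function $m(s)$. Define $\nu$ and $D_n$ by

$$\sinh(h\nu/2)=\sqrt m\,\sinh(h/2),\qquad D_n(m)=\frac{\sinh^2(nh\nu/2)}{\sinh^2(h/2)},$$

with $\nu=\sqrt m$ and $D_n=n^2m$ at $h=0$. Let $L(\xi,\eta)=(e^{h\nu}\xi,e^{-h\nu}\eta)$ and $f=\sin X-X$. The equation $X\circ L-2X+X\circ L^{-1}=K\sin X$ is equivalent to

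$$m=1+f_1,\qquad u_n=\frac{f_n}{D_n(m)-1}\quad(n\ge3). \tag{7}$$

For complex $|m-1|\le1/2$ one has $\operatorname{Re}\sqrt m\ge2^{-1/2}$. Since $|\sinh z|\ge\operatorname{Re}z$, it follows that $|D_n|\ge n^2/3$ for small $h$. The functions $(D_n-1)^{-1}$, $n\ge3$, are therefore holomorphic in $m$, continuous in $h$, and bounded by $5/n^2$. By Cauchy's estimates they are uniformly bounded and Lipschitz on the ball $\|m-1\|\le1/4$ of the algebra.

For $\|u\|\le r$ one has $\|f\|=O(r^3)$ and $\|f_1\|\le\|f\|/2r$, and the Lipschitz constant of $u\mapsto f$ is $O(r^2)$. For a small fixed $r$, Eq. (7) is thus a contraction in the norm $\|u\|+r\|m-1\|$. Its fixed point is continuous in $h$, and $m(0)=1$.

Put $Y=(X\circ L-X)/h$ on a smaller neighborhood. Then $T\Phi=\Phi L$, and $Y\to\nu(\xi\partial_\xi-\eta\partial_\eta)X$ as $h\to0$. Both $T$ and $L$ preserve area, so the Jacobian of $\Phi$ is $L$-invariant. Its series therefore contains only powers of $s$. ∎

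Define the energy $E=-\int_0^sJ\nu\,ds$, and regard $s$ and $\nu$ as functions of $E$. The outgoing and incoming charts are

$$\Psi^u(t,E)=\Phi(\xi,s/\xi),\quad \xi=e^{\nu(t-t_0)};\qquad \Psi^s(t,E)=(2\pi,0)+\Phi(s/\eta,\eta),\quad \eta=-e^{-\nu(t+t_0)} .$$

In both charts $dx\wedge dy=dt\wedge dE$, and $T$ is the shift $t\mapsto t+h$. They are extended along the upper separatrix by iterating $T$ and $T^{-1}$, respectively. The constant $t_0$ is chosen so that $\Psi^u(\cdot,0)$ first reaches $x=\pi$ at $t=0$. Then $\Psi^u(\cdot,0)$ and $\Psi^s(\cdot,0)$ are the curves of (R1).

At $h=E=0$ both charts reduce to $(4\arctan e^t,\,2/\cosh t)$, which is holomorphic and injective for $|\operatorname{Im}t|<\pi/2$. By Gronwall's inequality, $O(1/h)$ iterations of $T^{\pm1}$ converge to the pendulum flow near compact parts of this complex curve. The charts have unit Jacobian, so they are injective there for small $h$ and $E$. Hence, for a fixed $E_0>0$, the transition map

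$$G=(\Psi^s)^{-1}\Psi^u:\ (t,E)\mapsto(t+a,\;E+b)$$

is holomorphic and uniformly bounded for $|\operatorname{Re}t|\le1$, $|\operatorname{Im}t|\le2\pi/5$ and $|E|\le2E_0$. It commutes with the shift, so $a(t,E)$ and $b(t,E)$ are $h$-periodic in $t$. A bar denotes the average over $t$.

**Lemma 2.** *The map $G$ is exact symplectic on the cylinder $t\bmod h$. For $|\operatorname{Im}t|\le h$ and $|E|\le 2E_0$, both $a-\bar a$ and $b$ are $O(q^{4/5})$. If moreover $|E|\le3w$, then*

$$a=O(q^{4/5}),\qquad b=\pm\frac{hw}{2\pi}\sin\frac{2\pi t}{h}+O(q^{3/2}). \tag{8}$$

*Proof.* Let $z$ be the homoclinic point of (R1). Consider the closed curve that follows the unstable manifold from the saddle to $z$ and returns along the stable manifold. Since $T$ is exact, $\oint y\,dx$ is the same on this curve and on its image. The loop formed by the two manifolds between $z$ and $Tz$ therefore has zero signed area. In the chart $\Psi^s$ this reads $\int_0^h b\,(1+\partial_ta)\,dt=0$ at $E=0$. As $G$ is symplectic, the identity holds for all $E$, which is exactness.

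Shifting the contour to $|\operatorname{Im}t|=2\pi/5$ shows that the $n$th Fourier coefficients of $a$ and $b$ are $O(q^{4|n|/5})$. Exactness then gives

$$\bar b=-\overline{(b-\bar b)\,\partial_ta}=O(h^{-1}q^{8/5}).$$

This proves the first estimates.

For $|E|\le3w$, Cauchy's estimate shows that the first harmonics of $b$ differ by $O(q^{4/5}w)$ from their values at $E=0$. The mean and the higher harmonics are $O(q^{3/2})$. Finally, (R1) gives $a(0,0)=b(0,0)=0$ and $|\partial_tb(0,0)|=w$. The conditions on $b$ determine its cosine and sine coefficients up to $O(q^{3/2})$. The condition on $a$ gives $\bar a=O(q^{4/5}+|E|)$. ∎

The passage near the saddle is explicit. By the definition of the charts, $\Psi^s(t,E)$ coincides on the cylinder with $\operatorname{sgn}(E)\,\Psi^u(t-\tau(E),E)$, where

$$\tau(E)=-\nu^{-1}\log|s|-2t_0,\qquad \tau'(E)=-\frac1E+O\Big(\log\frac1{|E|}\Big). \tag{9}$$

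Use the charts $-\Psi^u$ and $-\Psi^s$ on the lower separatrix. The outgoing coordinates of successive excursions of a $T$-orbit are then related exactly by the return map

$$F=P\circ G,\qquad P(t,E)=(t-\tau(E),E),\qquad t \bmod h .$$

If $G$ produces $E=0$, the orbit converges to the saddle.

The four charts define an even function $\mathcal E(x,y)=E$ on a fixed neighborhood of the separatrices, cut along $x=\pm\pi$. Along an orbit, $\mathcal E$ changes only when the cut is crossed, and then by $b$. As $h\to0$ it converges to $H$ with all derivatives.

The zero set of $\mathcal E$ consists of two graphs $y=g^u(x)$ and $y=g^s(x)$ through the origin, which converge in $C^1[-\pi,\pi]$ to $\pm2\sin(x/2)$. Dividing by the two corresponding factors gives

$$\mathcal E=\big[\tfrac12+o(1)\big]\,(y-g^u)(y-g^s).$$

Put $g=\max(g^u,g^s)$ and $x_*=h^{-1/4}\sqrt w$. Note that $g(-\pi)=g(\pi)$, that $w=o(x_*^2)$, and that $x_*\le\rho$ for small $h$. For points with $y\ge0$ and $|\mathcal E|\le2w$, the factorization yields

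$$y-g(x)=\frac{[1+o(1)]\,\mathcal E}{2|\sin(x/2)|}\quad\text{if }|x|\ge x_*,\qquad\quad y-g(x)=O(x_*)\quad\text{for all }x. \tag{10}$$

Indeed, for $|x|\ge x_*$ the factor $y-\min(g^u,g^s)$ is at least a constant times $|x|$. Hence $y-g=O(w/|x|)=o(|x|)$, and that factor equals $[4+o(1)]|\sin(x/2)|$. For $|x|\le x_*$, both $y$ and $g$ are $O(x_*)$.

### B. Location of the boundary curves

Let $E_*=\pm w/k$ with $1/2\le k\le15$, and introduce

$$\theta=\frac{2\pi t}{h}+\theta_0,\qquad I=\frac{2\pi}{h}\,\frac{E-E_*}{E_*}+c .$$

Here $\theta_0\in\{0,\pi\}$ absorbs the signs, and $c\in[0,2\pi)$ equals $-2\pi\tau(E_*)/h$ modulo $2\pi$. By (8) and (9), the map $F$ becomes

$$I'=I+k\sin\theta+o(1),\qquad \theta'=\theta+c+\frac{2\pi}{h}\log\frac{E'}{E_*}+o(1)=\theta+I'+o(1). \tag{11}$$

The errors are uniform in $k$, for $|\operatorname{Im}\theta|\le2\pi$ and bounded complex $I$. Thus $F$ is an exact symplectic analytic perturbation of $\Sigma_k$.

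**Lemma 3.** *Every $T$-orbit that starts close enough to the saddle satisfies $|\mathcal E|\le[1+o(1)]\,w/k_-$ at all later times.*

*Proof.* Let $\Sigma_k$ have a KAM circle, with $k\ge0.9716$. By (R2) and (11), for small $h$ the map $F$ has invariant circles $C_\pm$ at $E=\pm[1+O(h)]\,w/k$. The map $G$ sends the annulus between them onto the annulus between $P^{-1}C_-$ and $P^{-1}C_+$. The map $P$ preserves $E$ and sends the latter annulus, minus $\{E=0\}$, back into the former. An orbit starting within $\delta$ of the saddle has $|E|=O(\delta^2)$, with $\delta$ measured in $(x,y)$, so it is confined to this annulus. Now let $k\to k_-$. ∎

In particular, $|\mathcal E|<2w$ on these orbits. The next lemma shows that the bound is nearly attained.

**Lemma 4.** *For every small $\mu>0$ there is an $F$-invariant Lipschitz graph $\Gamma$ on which $E\ge[1-o(1)]\,w/k_+$, with $o(1)$ independent of $\mu$. Each point of $\Gamma$ is a limit of endpoints of $F$-orbit segments that start on $\{E=\mu\}$ and stay in $\{E\ge\mu\}$. The same holds with $E$ replaced by $-E$.*

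*Proof.* The two signs differ only in the direction of the twist, so take $E>0$.

*Extension to a twist map.* By Lemma 2, $G$ has a generating function $W(t,E')$, periodic in $t$, with $E=E'+\partial_tW$ and $t'=t+\partial_{E'}W$. Multiply $W$ by a fixed cutoff in $E'$. The mixed derivative remains $O(q^{4/5})$, and the second derivative in $E'$ remains bounded. This gives an area-preserving diffeomorphism $\tilde G$ of the whole cylinder with $\partial_Et'=O(1)$ and $\partial_EE'=1+o(1)$. It equals $G$ for $|E|\le3w$ and is the identity for large $|E|$.

Next, extend $\tau$ from $[\mu,3w]$ to a smooth function on $\mathbb R$ whose derivative is bounded and at most $-1/(4w)$. Let $\tilde P$ be the corresponding shear. Then $\tilde F=\tilde P\tilde G$ has twist at least $[1+o(1)]/(4w)-O(1)>0$.

*Construction of $\Gamma$.* Let

$$U_n=\bigcup_{i=0}^n\tilde F^i\{E<\mu\},\qquad U=\bigcup_nU_n .$$

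The set $U$ is open and connected, lies below $C_+$, and satisfies $\tilde FU\subset U$. Its part above a distant invariant horizontal circle has finite area. Hence $\tilde FU$ has full measure in $U$, and $\overline U$ is invariant. The component of the complement of $\overline U$ that contains the upper end satisfies the hypotheses of (R4). Its boundary is an invariant Lipschitz graph $\Gamma\subset\partial U$. This graph lies in $\{\mu\le E\le2w\}$, so $\tilde F=F$ on it.

A disc centered on $\Gamma$ meets both $U_n$ and its complement for large $n$, so it contains a point $z\in\partial U_n$. The points $\tilde F^{-i}z$, $0\le i\le n$, all have $\mu\le E\le2w$, and at least one has $E=\mu$. They contain the required orbit segment of $F$.

*Position of $\Gamma$.* On $\Gamma$, the map $F$ induces an orientation-preserving homeomorphism of $\mathbb R/h\mathbb Z$. Its displacement $a-\tau(E')$ therefore varies by less than $h$. By (8) and (9), $\log E$ varies by at most $2h$ on $\Gamma$. At the point of $\Gamma$ with $t=h/4$, however, Eq. (8) gives $|E'-E|\ge hw/7$. With $E_*=\min_\Gamma E$, it follows that $(e^{2h}-1)E_*\ge hw/7$. Thus $k=w/E_*$ lies in $[1/2,15]$ for small $h$.

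In the variables of (11), $\Gamma$ lies in a fixed bounded strip, on which $F^{\pm1}$ is $C^1$-close to $\Sigma_k^{\pm1}$. Take two points of $\Gamma$ with $\Delta\theta>0$. Their order is preserved by $F$, which gives $\Delta I\ge-C\Delta\theta$, and by $F^{-1}$, which gives $\Delta I\le C\Delta\theta$. The constant $C$ is absolute.

Now take any sequence $h\to0$, with any admissible values of $\mu$, along which $k\to k_\infty$. By the Arzelà–Ascoli theorem, a subsequence of the graphs converges to an invariant circle of $\Sigma_{k_\infty}$. Hence $k_\infty\le k_+$. ∎

Lemma 4 can be read in the plane $(x,y)$. A $T$-orbit with outgoing energy $\pm\mu$ has passed within $O(\sqrt\mu)$ of the saddle. For small $\mu$, the arcs $\Psi^u(\Gamma)$ and $\Psi^s(G\Gamma)$ therefore lie in the closure of the forward orbits launched within $\delta$ of the saddle.

These arcs follow the upper separatrix from one passage to the next, and they begin and end where $|\xi|=|\eta|=|s|^{1/2}$. For $E>0$ this occurs at $x=0$, because $X(\xi,-\xi)=0$. For $E<0$ it occurs at $|x|=O(\sqrt w)$. Letting $\delta\to0$ and using compactness gives two facts about the limit set of the $T$-orbits launched near the saddle.

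**(a)** Every vertical line contains a point of this set with $y>0$ and $\mathcal E\ge[1-o(1)]\,w/k_+$. This point is a limit of orbit segments lying entirely in $y>0$.

**(b)** Every vertical line with $|x|\ge x_*$ contains a point of this set with $y>0$ and $\mathcal E\le-[1-o(1)]\,w/k_+$.

### C. Stochastic layer around $(\pi,0)$

Although its Jacobian is $\pm1$, the map (1) is two-to-one near the wall. This creates a trap.

**Proposition.** *Let $0<\epsilon\le1/8$. Every reflection sends the orbit into the region*

$$R=\{0\le\phi\le\pi,\ 0\le V\le2\epsilon\sin\phi\}.$$

*From then on the orbit stays in $R$, its phase is nondecreasing, and it converges to $(\pi,0)$. For $\epsilon>1/8$ the region $R$ is not forward invariant.*

*Proof.* With $p=2V$, the map is $\phi'=\phi+p$, $p'=|p-K\sin\phi'|$. A reflection means $0\le p<K\sin\phi'$. Then $0<\phi'<\pi$ and $p'\le K\sin\phi'$, so the image lies in $R$.

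Now take a point of $R$, with $K\le1/2$. Since $p\le K\sin\phi\le\pi-\phi$, one has $\phi\le\phi'\le\pi$. Also $\sin\phi'\ge\sin\phi-p\ge\frac12\sin\phi$. Hence $0\le p\le2K\sin\phi'$, which means $p'\le K\sin\phi'$. So $R$ is forward invariant.

After a reflection the phases therefore increase to a limit in $(0,\pi]$, and $p_n\to0$. Since $K\sin\phi_{n+1}\le p_n+p_{n+1}$, the limit is $\pi$.

For $K>1/2$, take $(\phi,p)=(\pi-z,K\sin z)$ with $z>0$ small. Then $p'=K^2z+O(z^3)$ exceeds $K\sin\phi'=K(1-K)z+O(z^3)$. ∎

The range $10^{-4}\le\epsilon\le10^{-2}$ fitted in [1] is below this threshold. The value $\epsilon=0.15$ used there to display the boundary curves is above it.

*Proof of Theorem 1 for $\Lambda_0$.* An orbit launched near the saddle follows $T$ until its first reflection, so Lemma 3 applies until then. At that reflection, the $T$-image satisfies $-(K/h)|\sin x'|\le y'<0$. If $|x'|\ge x_*$, then Eq. (10) and the symmetry would give $|y'|=[2+o(1)]|\sin(x'/2)|$, a contradiction. The reflection thus occurs in the window $|x|<x_*$. By the Proposition, the orbit then remains in this window, with $y=O(hx_*)$.

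A $T$-orbit that arrives at the saddle with $E<0$ leaves along the lower separatrix, so the bouncer orbit is reflected during that passage. Every excursion after the first therefore starts with $E>0$, and the first starts with $E=O(\delta^2)$. By (8), outside the window $\Lambda_0$ satisfies

$$-hw\le\mathcal E\le[1+o(1)]\,w/k_- .$$

Conversely, $\Lambda_0$ contains the points in (a). It also contains the unstable manifold from the saddle up to $x=2\pi-x_*$, along which $y\ge0$ and $|\mathcal E|\le hw$. For $|x|\ge x_*$, the upper boundary is therefore at $\mathcal E=w/\kappa$ and the lower boundary at $\mathcal E=O(hw)$. Since $V=hy/2$, Eq. (10) gives

$$\Delta\gamma=\frac{hw}{4\kappa|\sin(x/2)|}\qquad(|x|\ge x_*), \tag{12}$$

which is the first formula in (5).

Inside the window $\Delta\gamma=O(hx_*)$, so the window contributes $O(hx_*^2)=o(w)$ to the mean. Outside it,

$$\int_{x_*\le|x|\le\pi}\frac{dx}{|\sin(x/2)|}=4\log\cot\frac{x_*}{4}=[1+o(1)]\,\frac{2\pi^2}{h}. \tag{13}$$

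Hence $\langle\Delta\gamma\rangle=\pi w/(4\kappa)$. Substituting (3) gives the first formula in (6). ∎

### D. Stochastic layer around $(\pi,\pi)$

*Proof of Theorem 1 for $\Lambda_1$.* By Lemma 3, orbits launched near $(\pi,\pi)$ keep $V=\pi+O(h)$. They are never reflected, so they are $T$-orbits.

Lemma 3 and facts (a) and (b) place the boundaries of the branch $V\ge\pi$ at $\mathcal E=w/\kappa$ and $\mathcal E=-w/\kappa$, for $|x|\ge x_*$. By (10), this branch has width $hw/(2\kappa|\sin(x/2)|)$ in $V$. The branch $V\le\pi$ is its image under $(x,y)\mapsto(-x,-y)$. Adding the two gives

$$S=\frac{hw}{\kappa|\sin(x/2)|}\qquad(|x|\ge x_*).$$

The window again contributes $o(w)$ to the mean. Equation (13) yields $\langle S\rangle=\pi w/\kappa$, and (3) gives the second formula in (6). ∎

This part of the proof uses only the map (2). It therefore also gives the area enclosed by the boundary curves of the main layer of the standard map $\Sigma_K$ as $K\to0$, namely $16\pi^3\omega_0\,\kappa^{-1}K^{-3/2}e^{-\pi^2/\sqrt K}$.

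### E. Comparison of the true and binned widths

The interior layer consists of four strips, one on each side of each separatrix. At the wall only the outer strip of the upper separatrix remains, because orbits that enter the inner side are trapped. This is the origin of the factor $1/4$.

By (4), all limit points of the prefactor of $\langle S\rangle$ in (6) lie in $[5608,5683]$, and those for $\langle\Delta\gamma\rangle$ lie in $[1402,1421]$. Finite bins give a different law.

**Theorem 2.** *Uniformly in even $N$,*

$$\langle\Delta\gamma\rangle_N=[4+o(1)]\frac{\sqrt\epsilon}{N}+O(\rho),\qquad \langle S\rangle_N=[8+o(1)]\frac{\sqrt\epsilon}{N}+O(\rho). \tag{14}$$

*Proof.* By (a), both $\Lambda_0$ and $\Lambda_1\cap\{y\ge0\}$ meet every vertical line. By (10) and Sec. III C, they lie within vertical distance $O(x_*)$ of the graph of $g$. The range of $y$ in a bin therefore equals the oscillation of $g$ in that bin, up to $O(x_*)$.

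For even $N$, the function $2|\sin(x/2)|$ is monotone in each bin, and its oscillations add up to $4$. The total variation of $g-2|\sin(x/2)|$ is $o(1)$, so the oscillations of $g$ add up to $4+o(1)$. Each branch thus contributes

$$\frac h2\left[\frac{4+o(1)}{N}+O(x_*)\right].$$

There is one branch for $\Lambda_0$ and there are two for $\Lambda_1$. ∎

At fixed $N$, both estimators have the exponent $1/2$ reported in [1]. The leading term in (14) is the rise of the separatrix across a bin, and a smooth separatrix with no chaos would produce the same term. The limits $\epsilon\to0$ and $N\to\infty$ consequently lead to different scaling laws. For $\epsilon=10^{-2}$ and $N=10^4$, the leading term of $\langle S\rangle_N$ is $8\times10^{-5}$, whereas that of $\langle S\rangle$ is about $2\times10^{-15}$.

## IV. Conclusions

The mean widths of the stochastic layers around $(\pi,0)$ and $(\pi,\pi)$ have been shown to be of exact order $\epsilon^{-3/2}e^{-\pi^2/(2\sqrt\epsilon)}$, with local widths given by (5). They vanish faster than every power of $\epsilon$, and their derivative at $\epsilon=0$ is zero. These order parameters therefore have no finite critical exponent. The square-root law and its diverging susceptibility belong to the binned estimator, whose amplitude is proportional to $1/N$. At the wall, the modulus makes every reflected orbit converge to the fixed point when $\epsilon\le1/8$.

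Theorems 1 and 2 are asymptotic, and no explicit range of $\epsilon$ is claimed for them. The prefactor has been enclosed in an interval but has not been proved to converge. The remaining gap comes only from (4). If $k_-=k_+$, as Greene's work [6] suggests with the common value $0.971635\ldots$, then (5) and (6) are asymptotic equalities with $\kappa$ equal to that value.
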